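# The Heegaard Floer complex of a periodic mapping torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink computed the totally twisted Heegaard Floer homology of the mapping torus of a periodic surface diffeomorphism, up to an extension problem and a family of unidentified submodules. We determine the chain complex itself, over $\mathbb Z[H^1][U]$. This identifies the submodules, solves the extension problem, and gives access to every coefficient system. In non-torsion Spin$^c$ structures the Floer homology, with arbitrary coefficients, is the homology of the fixed set of the diffeomorphism on a symmetric product. In torsion Spin$^c$ structures we compute the untwisted integral groups and the exact exponent of their torsion.

## 1. Introduction

Let $\phi$ be an orientation-preserving diffeomorphism of finite order $D$ of a closed connected oriented surface $\Sigma$ of genus $G$, and let $Y$ be its mapping torus. Let $g$ be the genus of $S=\Sigma/\phi$. Let $p_1,\dots,p_\nu$ be the orders of the branch points, and put $d=\operatorname{lcm}(p_\ell)$, with $d=1$ if $\nu=0$.

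### 1.1. Previous results

The best general result I know is Fink's [F, Theorems 1.1 and 1.4]. It presents the totally twisted group $\underline{HF}^+(Y,\mathfrak s)$ as an extension of a combinatorial "well group" by a sum of modules $\Omega^g(k)$ and at most one tower. For $g>0$ it leaves these modules and the extension undetermined, and it does not treat other coefficients. More is known in special cases.

- For $\phi=\mathrm{id}$, Ozsváth and Szabó [OS2] computed the untwisted groups in non-torsion structures. Jabuka and Mark treated the torsion structure over $\mathbb C$ and $\mathbb Z/2$ [JM1], and certain twisted coefficients [JM2]. Faulkner Valiente and Miller Eismeier [FM] computed $HF^\infty$ over $\mathbb Z$. An algorithm for $HF^\infty$ of any three-manifold is given in [LM].
- For $g=0$, Lin [L] computed the monopole Floer complex in self-conjugate structures.
- In the second-to-highest level, the isomorphisms of [KLT, LT] relate the problem to symplectic Floer homology, computed by Gautschi [G].

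Theorems A–D below hold for every $\phi$. Their new content is the case $g\ge1$.

### 1.2. Notation

**Spin$^c$ structures.** As in [F], $Y$ is a longitudinal surgery on
$$K=\mathcal B_g\#O_{p_1,q_1}\#\cdots\#O_{p_\nu,q_\nu},\qquad \textstyle\sum q_\ell/p_\ell\in\mathbb Z .$$
Here $\mathcal B_g\subset\#^{2g}S^1\times S^2$ is the Borromean knot and $O_{p,q}$ is a core of $L(p,q)$.

Let $\operatorname{Pic}$ be the abelian group generated by $x,x_1,\dots,x_\nu$ with relations $p_\ell x_\ell=x$. Each element has a unique expression
$$E=b(E)\,x+\textstyle\sum\beta_\ell x_\ell,\qquad 0\le\beta_\ell<p_\ell,$$
and we set $\deg E=b(E)+\sum\beta_\ell/p_\ell$. The element $N=\sum q_\ell x_\ell-(\sum q_\ell/p_\ell)x$ has degree $0$ and order $d$.

The classes in $\operatorname{Pic}/\langle N\rangle$ label the Spin$^c$ structures $\mathfrak s_E$ whose Chern class is rationally dual to a multiple of the Seifert fibre. All other structures have $\underline{HF}^+=0$ (see §2).

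Fix $E$. For $i\in\mathbb Z$ put
$$b_i=b(E+iN),\qquad h_i-h_{i-1}=g-1-b_i,\qquad m=h_{i+d}-h_i.$$
This defines integers $h_i$ up to a common constant, which only shifts gradings. With $n=D\deg E$ and a suitable orientation of $\Sigma$,
$$\langle c_1(\mathfrak s_E),[\Sigma]\rangle=2(n+1-G),\qquad m=\tfrac dD\,(G-1-n).\tag{1}$$
Thus $\mathfrak s_E$ is torsion exactly when $m=0$.

**Algebra.** Write
$$R=\mathbb Z[H^1(S)]=\mathbb Z[s_1^{\pm1},t_1^{\pm1},\dots,s_g^{\pm1},t_g^{\pm1}],\qquad \mathcal R=\mathbb Z[H^1(Y)]=R[T^{\pm1}],$$
where $s_j,t_j$ is a symplectic basis for a suitable orientation of $S$. Let $P=\bigoplus_aP_a$ be the exterior algebra over $R$ on generators $e_1,f_1,\dots,e_g,f_g$ of degree $1$. Give it the derivation
$$\partial e_j=s_j-1,\qquad \partial f_j=t_j-1 .$$
This is the Koszul resolution of the trivial module $\mathbb Z$. Put
$$\omega=\textstyle\sum e_j\wedge f_j,\qquad \omega_a=\omega^a/a!,\qquad \xi=\partial\omega .$$
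Let $F_j$ be contraction with $e_j^*$ followed by contraction with $f_j^*$, so that $F_j(e_j\wedge f_j)=1$. Let $F=\sum F_j$. These operators commute with $\partial$. Hence on $P^\infty=P[U^{\pm1}]$, where $\deg U=-2$, there is a degree-zero chain automorphism
$$\Theta=\exp(U^{-1}F)=\textstyle\prod_j(1+U^{-1}F_j).$$

### 1.3. Results

Define subcomplexes and quotient complexes of $P^\infty$ by
$$L=UP[U],\quad L_i=U^{-h_i}\Theta^iL,\quad A_i=P^\infty/(L_{i-1}\cap L_i),\quad B_i=P^\infty/L_i .$$
Let $\lambda:A_i\to B_{i-1}$ and $\rho:A_i\to B_i$ be the projections.

**Theorem A (the complex).** *As a relatively graded complex over $\mathcal R[U]$, $\underline{CF}^+(Y,\mathfrak s_E)$ is quasi-isomorphic to*
$$\mathcal C=\operatorname{Cone}\Big(\lambda-\rho:\bigoplus_{i\in\mathbb Z}A_i\to\bigoplus_{i\in\mathbb Z}B_i\Big),$$
*where $T$ acts by $U^{-m}\Theta^d$ and sends index $i$ to $i+d$. For every $\mathcal R$-module $M$,*
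$$HF^+(Y,\mathfrak s_E;M)\cong H_*(\mathcal C\otimes_{\mathcal R}M)\quad\text{as }\mathcal R[U]\text{-modules}.$$

In the cone the $A_i$ keep their degrees and the $B_i$ are shifted down by one. The element $T$ has degree $2m$, so for general $M$ the grading is taken modulo $2m$.

To describe the homology, define for $0\le b\le 2g-2$
$$Z_b=\{z\in P_{b+1}:\partial z=0,\ \xi\wedge z=0\},\qquad \Omega_b=\xi\wedge\partial P_{b+1}\subset Z_b .$$
We will prove that both have rank $\binom{2g-2}{b}$, that $\Omega_b$ is Fink's module $\Omega^g(b+1)$, and that
$$\Omega_b\cong P_{b+1}\big/\big(\partial P_{b+2}+\xi\wedge P_b+R\,\omega_{(b+1)/2}\big),\tag{2}$$
where the last term is omitted for even $b$. For odd $b$ we have $Z_b=\Omega_b$, and we set $\tau=0$. For even $b$ there is a unique $R$-linear map $\tau:Z_b\to\mathbb Z$ with kernel $\Omega_b$ and $\tau(\xi\wedge\omega_{b/2})=1$.

Put
$$J=\{i:0\le b_i\le 2g-2\},\qquad c_i=2h_i+b_i,\qquad w_i=\max(2h_{i-1},\,2h_i,\,c_i+1).$$
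For even $k$, let $\mathbb W_k$ be the group of finitely supported functions $y:\mathbb Z\to\mathbb Z$ such that
$$y(i)=0\ \text{ if }2h_i>k,\qquad y(i-1)=y(i)\ \text{ if }w_i\le k .$$
Set $\mathbb W_k=0$ for odd $k$. The map $U:\mathbb W_k\to\mathbb W_{k-2}$ replaces $y(i)$ by $0$ where $2h_i=k$, and $R$ acts through its augmentation. This is the well group of [OS4, F], up to a grading shift. Finally, put
$$\mathbb M_k=\Big\{(y,(z_i))\in\mathbb W_k\oplus\bigoplus_{i\in J,\ c_i=k}Z_{b_i}\ :\ \tau(z_i)=y(i)-y(i-1)\Big\}.$$
Let $U(y,z)=(Uy,0)$, and let $T$ translate indices by $d$.

**Theorem B (the totally twisted homology).** *As relatively graded $\mathcal R[U]$-modules,*
$$\underline{HF}^+(Y,\mathfrak s_E)\cong\begin{cases}\mathbb M,&m\ne0,\\ \mathbb M\oplus\mathcal T^+_{k_0-1},&m=0.\end{cases}$$
*Here $k_0$ is the least even integer $\ge\max w_i$. The tower $\mathcal T^+_{k_0-1}=\mathbb Z[U^{\pm1}]/U\mathbb Z[U]$ has lowest degree $k_0-1$ and trivial $H^1(Y)$-action.*

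*The surjection $\underline{HF}^+\to\mathbb W$ splits over $\mathcal R[U]$ if $b_i$ is odd for every $i\in J$. Otherwise it does not split even over $R$.*

An $\mathcal R$-module $M$ defines a local system on $\operatorname{Sym}^bS$ through
$$H_1(\operatorname{Sym}^bS)\to H_1(S)\cong H^1(S)\subset H^1(Y).$$
Set $\operatorname{Sym}^bS=\varnothing$ for $b<0$. Let $HF^+(Y,[n];M)$ be the sum over all $\mathfrak s$ with $\langle c_1(\mathfrak s),[\Sigma]\rangle=2(n+1-G)$. By conjugation symmetry it suffices to consider $n\le G-1$.

**Theorem C (fixed point formula).** *Suppose that $n<G-1$ and $M$ is any $\mathcal R$-module, or that $n=G-1$ and $\operatorname{Tor}^{\mathcal R}_*(\mathbb Z,M)=0$. If $D\deg E=n$, then as graded $\mathcal R$-modules*
$$HF^+_*(Y,\mathfrak s_E;M)\cong\bigoplus_{i=1}^dH_{*-2h_i}(\operatorname{Sym}^{b_i}S;M).$$
*Consequently, forgetting gradings,*
$$HF^+(Y,[n];M)\cong H_*\big(\operatorname{Fix}(\operatorname{Sym}^n\phi);M\big).$$
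*In particular, for $n<G-1$ the untwisted group $HF^+(Y,[n];\mathbb Z)$ is free abelian. Its rank is the coefficient of $t^n$ in*
$$\frac{(1+t^D)^{2g}}{(1-t^D)^2}\prod_\ell\frac{1-t^D}{1-t^{D/p_\ell}} .$$

The Tor condition holds for every nontrivial character of $H^1(Y)$ with values in a field. Theorem C extends Fink's Corollary 1.2 from $n\le1$ to all non-torsion levels and all coefficients. It is the answer suggested by Salamon's conjectural comparison with symmetric products [S].

It remains to treat untwisted coefficients when $m=0$. In this case normalise $\max h_i=0$. Let $\Lambda=\Lambda^*\mathbb Z^{2g}$. Let $\Lambda^{(k)}$ be the sum of the $\Lambda^a$ with $a\equiv k\pmod 2$, and let $\Lambda^{(k)}_{>c}$ be its part with $a>c$. Define
$$\Gamma_k=\Lambda^{(k)}\Big/\Big((e^{dF}-1)\Lambda^{(k)}+\sum_{i=0}^{d-1}e^{iF}\Lambda^{(k)}_{>k-2h_i}\Big),\qquad 
\gamma_k=\sum_{\substack{g\le a\le k\\ a\equiv k\ (2)}}\left[\binom{2g}{a}-\binom{2g}{a+2}\right].$$

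**Theorem D (untwisted torsion structures).** *If $\mathfrak s_E$ is torsion, then $\Gamma_k$ has rank $\gamma_k$, and*
$$HF_k^+(Y,\mathfrak s_E;\mathbb Z)\cong\bigoplus_{i=1}^dH_{k-2h_i}(\operatorname{Sym}^{b_i}S;\mathbb Z)\ \oplus\ \mathbb Z^{\gamma_k}\ \oplus\ \Gamma_{k+1}.$$
*The torsion subgroup of $HF^+(Y,\mathfrak s_E;\mathbb Z)$ vanishes for $g=0$. For $g\ge1$ its exponent is exactly*
$$d\cdot\operatorname{lcm}\big(1,2,\dots,\lceil g/2\rceil\big).$$

Theorems C and D do not describe the $U$-action. That action is determined by Theorem A, but we give a closed formula for it only in the totally twisted case.

## 2. The Floer-theoretic input

We use three results of [F]. Let $C$ be the totally twisted complex $\underline{CFK}^\infty$ of $\mathcal B_g$. Let $C'$ and $C''$ be the subcomplexes on which the first and second filtration, respectively, is negative.

**(F1) The knot complex** ([F, Proposition 7.2 and Theorem 5.4], based on [JM2, §9]). For $g=1$ we may take $C=(M_0\oplus M_1\oplus M_2)[U^{\pm1}]$, where the $M_a$ are free $R$-modules of ranks $1,2,1$. The summand $M_aU^{-l}$ has relative degree $a+2l$ and filtration level $(l,\,l+a-1)$. The differential is $V+UH$, with $V:M_a\to M_{a-1}$ and $H:M_a\to M_{a+1}$. Both $V$ and $H$ give free resolutions of the trivial module $\mathbb Z$. For general $g$, the complex $C$ is the tensor product of $g$ copies of this one.

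**(F2) Spin$^c$ structures** ([F, Lemma 1.3 and Theorem 1.4]). The structures whose Chern class is rationally dual to a multiple of the fibre correspond bijectively to $\operatorname{Pic}/\langle N\rangle$. All others have $\underline{HF}^+=0$. Fink's label $(Q;r_1,\dots,r_\nu)$ is our $E=(g-1-Q)x-\sum r_\ell x_\ell$. On a capped rational Seifert surface for $K$, the class $c_1(\mathfrak s_E)$ evaluates to $d(2\deg E-\kappa)$, where $\kappa=2g-2+\sum(1-1/p_\ell)$.

**(F3) The surgery formula** ([F, Theorem 6.1 and §7]; for the action of $T$ see Theorem 4.5 and the proof of Theorem 1.4 there). With braces denoting fractional parts, put
$$\eta_i=g-1-\deg E+\sum_\ell\Big\{\frac{iq_\ell-r_\ell}{p_\ell}\Big\}=g-1-b_i .$$
Then $\underline{CF}^+(Y,\mathfrak s_E)$ is quasi-isomorphic, as a relatively graded $\mathcal R[U]$-complex, to the cone of a map
$$\bigoplus_{i\in\mathbb Z}C/(C'\cap U^{-\eta_i}C'')\longrightarrow\bigoplus_{i\in\mathbb Z}C/C' .$$
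Summand $i$ maps to summand $i-1$ by projection. It maps to summand $i$ by projection to $C/U^{-\eta_i}C''$, followed by a homogeneous $R[U]$-linear homotopy equivalence to $C/C'$, the *flip map*. The element $T$ carries the summands of index $i$ isomorphically to those of index $i+d$.

We check (1). The surface $\Sigma$ meets a regular fibre $D$ times, and the capped Seifert surface meets it $d$ times. Together with $2G-2=D\kappa$, this gives the first formula. As $i$ runs through a period, $iq_\ell-r_\ell$ is equidistributed modulo $p_\ell$. Hence $m=\sum_{i=1}^d\eta_i=d(\kappa/2-\deg E)$, which is the second formula.

**Signs.** Changing the coherent orientation system twists the $\mathcal R$-action by a character $H^1(Y)\to\{\pm1\}$. We use the convention of (F1) and (F3) on $H^1(S)$. The remaining choice, $T\mapsto-T$, is fixed in the proof of Theorem A. For torsion structures the result is the canonical system of [OS1, Theorem 10.12], since Theorem B shows that $H^1(Y)$ acts trivially on the tower. For non-torsion structures, Theorem C does not depend on the sign of $T$.

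**Lemma 2.1.** *An acyclic differential module that is free over $\mathcal R$ is contractible. Hence a quasi-isomorphism between free $\mathcal R$-complexes remains one after tensoring with any module.*

*Proof.* Let $Z$ be the module of cycles of the acyclic module $Q$. The exact sequence $0\to Z\to Q\to Z\to0$ shows that $Z$ is an arbitrarily high syzygy of itself. Since $\mathcal R$ has finite global dimension, $Z$ is projective, and the sequence splits. For the second assertion, apply this to the mapping cone. ∎

## 3. Proof of Theorem A

For $\epsilon=\pm1$, let $C_\epsilon$ be $P[U^{\pm1}]$ with differential $\partial+\epsilon U\,\xi\wedge$. Place $P_aU^{-l}$ in filtration level $(l,\,l+a-g)$. Thus $C'$ is spanned by the terms with $l<0$, and $C''$ by those with $a+l<g$.

**Lemma 3.1.** *The filtered complex $C$ is isomorphic to $C_+$.*

*Proof.* First let $g=1$, and let $I\subset R$ be the augmentation ideal. Choose a comparison map of resolutions $\psi:(P,\partial)\to(M_*,V)$ with $\psi_0$ an isomorphism.

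The groups $\operatorname{Tor}^R_*(\mathbb Z,\mathbb Z)$ have ranks $1,2,1$. So $V\otimes\mathbb Z=0$ and $\psi\otimes\mathbb Z$ is an isomorphism. For a suitable generator of $M_2$, therefore, $\psi_2\in1+I$.

Changing $\psi$ by a homotopy $\sigma:P_1\to M_2$ leaves $\psi_0$ fixed and adds $\sigma(\xi)$ to $\psi_2$. The coefficients of $\xi$ generate $I$, so we can make $\psi_2$ any element of $1+I$. Whenever $\psi_2$ is a unit, $\psi$ is an isomorphism by the five lemma. We may thus assume $(M_*,V)=(P,\partial)$.

Since $H$ anticommutes with $\partial$, the element $H(1)$ is a cycle. So $H(1)=u\xi$ for some $u\in R$. The map $H-u\,\xi\wedge$ anticommutes with $\partial$ and vanishes on $P_0$. As $\partial$ is injective on $P_2$, it also vanishes on $P_1$. Hence $H=u\,\xi\wedge$.

Exactness of $H$ at $P_1$ gives $\xi\in Ru\xi$. So $u$ is a unit, and $u=\pm\mu$ for a monomial $\mu$. By the homotopy argument above, $(P,\partial)$ has an automorphism $\psi$ with $\psi_0=1$ and $\psi_2=\mu$. Then $\psi(\xi)=\mu\xi$, so $\psi^{-1}H\psi(1)=\pm\xi$. By the preceding paragraph, $\psi^{-1}H\psi=\pm\xi\wedge$. Interchanging $(s_1,e_1)$ with $(t_1,f_1)$ negates $\xi$, so we may take the sign to be $+$.

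For general $g$, make the same choices on each copy of $\mathcal B_1$ and take the tensor product. The resulting basis of $H^1(S)$ is symplectic for one orientation of $S$. ∎

Fink defines $\Omega^g(k)$ as the image of $VH$ in $M_k$. Lemma 3.1 identifies it with $\xi\wedge\partial P_k=\Omega_{k-1}$.

**Lemma 3.2.** *Multiplication by $\exp(\epsilon U\omega)$ is an isomorphism of complexes $\Phi_\epsilon:C_\epsilon\to P^\infty$, and*
$$\Phi_\epsilon(C')=L,\qquad \Phi_\epsilon(C'')=\Theta^\epsilon L .$$

*Proof.* From $\partial\omega_a=\xi\wedge\omega_{a-1}$ we get $\partial\Phi_\epsilon=\Phi_\epsilon(\partial+\epsilon U\xi\wedge)$. Both $\Phi_\epsilon$ and its inverse preserve $P[U]$, which gives the first equality.

The modules $U^{-1}C''=\bigoplus_aU^{a-g}P_a[U]$ and $U^{-1}L=P[U]$ are tensor products over $\mathbb Z[U]$ of their genus one versions. The same is true of the operators $\Phi_\epsilon$ and $\Theta$. So it suffices to prove the second equality for $g=1$. In that case, as $R[U]$-modules,
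$$\Phi_\epsilon(U^{-1}C'')=\langle U^{-1}+\epsilon\omega,\ e_1,\ f_1,\ U\omega\rangle,\qquad 
\Theta^\epsilon P[U]=\langle 1,\ e_1,\ f_1,\ \omega+\epsilon U^{-1}\rangle .$$
These agree because $1=U(U^{-1}+\epsilon\omega)-\epsilon U\omega$. ∎

Exponentials of $\omega$ also occur in Jabuka and Mark's untwisted calculation [JM1]. The idea of determining a flip map by algebraic rigidity appears in [OS3]. With totally twisted coefficients it takes a simple form.

**Lemma 3.3.** *Every homogeneous $R[U]$-linear self-homotopy-equivalence of $P^\infty/L$ is $R[U]$-linearly homotopic to $\pm\mathrm{id}$.*

*Proof.* We have $P^\infty/L=P\otimes\mathcal T^+_0$, with homology $\mathcal T_0^+$. So such an equivalence has degree $0$. The complex of graded $R[U]$-linear endomorphisms is $\operatorname{End}_R(P)\otimes\mathbb Z[U]$. Its homology is the sum of the groups $\operatorname{Ext}^a_R(\mathbb Z,\mathbb Z)\,U^l$ with $a,l\ge0$, lying in degree $-a-2l$. The part of degree $0$ is $\mathbb Z\cdot\mathrm{id}$. ∎

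*Proof of Theorem A.* The isomorphism $U^{-h_{i-1}}\Theta^{i-1}\Phi_+:C\to P^\infty$ carries $C'$ to $L_{i-1}$ and $U^{-\eta_i}C''$ to $L_i$. For $1\le i\le d$, use it to identify source summand $i$ in (F3) with $A_i$, and target summand $i-1$ with $B_{i-1}$. Extend these identifications $T$-equivariantly. This is possible because $U^{-m}\Theta^dL_i=L_{i+d}$.

The two maps out of $A_i$ become $\lambda$, and $\rho$ followed by a self-equivalence of $B_i\cong P^\infty/L$. By Lemma 3.3 the latter map is homotopic to $\pm\rho$. Choose homotopies for $1\le i\le d$ and translate them by $T$. They give an $\mathcal R[U]$-linear isomorphism to the cone of $\lambda\pm\rho$, with $d$-periodic signs.

Multiplying the summands by suitable signs turns this map into $\lambda-\rho$. By periodicity, the action of $T$ changes by one overall sign, which we absorb in the orientation system.

The $A_i$ and $B_i$ are free over $R$, as the summands in (F3) are, and $T$ permutes them freely. So $\mathcal C$ is free over $\mathcal R$, and Lemma 2.1 gives the last assertion. ∎

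## 4. The kernel of $\lambda$

Let $X^\infty=C_-/C'$. It is spanned by the $P_aU^{-l}$ with $l\ge0$ and has differential $\partial-U\xi\wedge$. Let $X^b$ be the subcomplex where $a+l\le b$.

The isomorphism $\Psi_i=\Phi_-^{-1}\Theta^{-i}U^{h_i}:P^\infty\to C_-$ lowers degrees by $2h_i$ and satisfies $\Psi_{i+d}T=\Psi_i$. By Lemma 3.2,
$$\Psi_i(L_i)=\{l<0\},\qquad \Psi_i(L_{i-1})=U^{\eta_i}C''=\{a+l\le b_i\}.\tag{3}$$
Put $X_i=\ker(\lambda:A_i\to B_{i-1})$. Then (3) gives, up to the degree shift $2h_i$,
$$\big(\rho:X_i\to B_i\big)\ \cong\ \big(X^{b_i}\hookrightarrow X^\infty\big).\tag{4}$$
It also gives
$$A_i=B_{i-1}\ \text{ if }b_i<0,\qquad A_i=B_i\ \text{ if }b_i\ge2g-1.\tag{5}$$

The homology of $P^\infty$ has a $\mathbb Z$-basis $u_k=[U^{-k/2}]$, indexed by even $k$. These classes are fixed by $\Theta$ and by $H^1(S)$. The images of those with $k\ge2h_i$ form a basis of $H_*(B_i)$. The corresponding generator of $H_{2a}(X^\infty)$ is $\exp(U\omega)U^{-a}$, whose $U^0$-component is $\omega_a$.

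**Lemma 4.1.** *Let $0\le b\le2g-2$.*

1. *$H_k(X^b)\to H_k(X^\infty)$ is an isomorphism for $k<b$, and $H_k(X^b)=0$ for $k>b$.*
2. *$H_b(X^b)\cong Z_b$, and the map to $H_b(X^\infty)$ is $\tau$. The assertions of §1.3 about $Z_b$, $\Omega_b$ and $\tau$ hold.*
3. *For odd $b$, the connecting map $H_{b+1}(X^\infty/X^b)\to H_b(X^b)$ is a split surjection of $R$-modules.*

*Proof.* The coefficients of $\xi$ form a regular sequence, so $(P,\xi\wedge)$ is exact except at $P_{2g}$. Put $Q_a=P_a/\xi\wedge P_{a-1}$. Taking the $U^0$-component defines a chain map $X^b\to(Q_{\le b},\partial)$.

Filter the source by $a+l$ and the target by $a$. On the $j$-th graded piece the map is a quasi-isomorphism, because
$$0\to P_0\xrightarrow{\xi}\cdots\xrightarrow{\xi}P_j\to Q_j\to0$$
is exact. So the map itself is a quasi-isomorphism. Hence $H_k(X^b)=0$ for $k>b$, and $H_b(X^b)=\ker(\partial:Q_b\to Q_{b-1})$.

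For $a\le2g-2$, multiplication by $\xi$ identifies $Q_a$ with $\ker(\xi\wedge)\cap P_{a+1}$. It anticommutes with $\partial$. Therefore
$$\textstyle\sum_l\alpha_lU^{-l}\mapsto\xi\wedge\alpha_0$$
is an isomorphism $H_b(X^b)\to Z_b$.

The quotient $X^\infty/X^b$ vanishes in degrees $\le b$, which completes the proof of part 1. It equals $P_{b+1}$ in degree $b+1$, and $P_{b+2}\oplus P_bU^{-1}$ in degree $b+2$. The long exact sequence is thus
$$0\to H_{b+1}(X^\infty)\to\frac{P_{b+1}}{\partial P_{b+2}+\xi\wedge P_b}\xrightarrow{\ \xi\wedge\partial\ }Z_b\to H_b(X^\infty)\to0 .$$
For even $b$, the first group vanishes and $\xi\wedge\omega_{b/2}$ maps to the generator of the last. For odd $b$, the last group vanishes and the generator of the first maps to $\omega_{(b+1)/2}$. This proves (2) and the assertions about $\tau$.

The module $Q_a$ has rank $\binom{2g-1}{a}$, and the homology of $X^b$ below degree $b$ is $R$-torsion. So $Z_b$ and $\Omega_b$ have rank
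$$\sum_{a\le b}(-1)^{b-a}\binom{2g-1}{a}=\binom{2g-2}{b}.$$

For part 3, write $b+1=2a$. Consider the map $P_{2a}\to\mathbb Z$ that takes the coefficient of $e_1\wedge f_1\wedge\cdots\wedge e_a\wedge f_a$ and applies the augmentation. It is $R$-linear, kills $\partial P_{b+2}+\xi\wedge P_b$, and sends $\omega_a$ to $1$. So it splits the exact sequence. ∎

The next lemma rests on the cell structure of Kallel and Salvatore [KS]. The lift of that structure to the universal cover is due to Bökstedt and Romão [BR].

**Lemma 4.2.** *For every $R$-module $M$ and every $b$, $H_*(X^b\otimes_RM)\cong H_*(\operatorname{Sym}^bS;M)$.*

*Proof.* Give $S$ its standard cell structure, with $1$-cells $e_j,f_j$ and a $2$-cell $\sigma$. By [KS] there is a commutative CW monoid $\overline{SP}^\infty S$ with cellular product and the following properties.

- It is filtered by subcomplexes $\overline{SP}^bS\simeq\operatorname{Sym}^bS$, with $\overline{SP}^1S=S$.
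- Its cellular chain algebra is the exterior algebra on the $e_j,f_j$, tensored with the divided power algebra on $\sigma$.
- The cells of $\overline{SP}^bS$ are the $\sigma^{(l)}\alpha$, where $\alpha$ is an exterior monomial of degree $a$ and $a+l\le b$.

The fundamental group of $\overline{SP}^\infty S$ is $H_1(S)$. Its product lifts to the universal cover, whose cellular chains therefore form the differential graded $R$-algebra $\bigoplus_l\sigma^{(l)}P$.

Lifting the $1$-cells and the relator $\prod[s_j,t_j]$ gives $\partial e_j=s_j-1$, $\partial f_j=t_j-1$, and
$$\partial\sigma=\textstyle\sum_j\big((1-t_j)e_j+(s_j-1)f_j\big)=\xi .$$
Since $l!\,\sigma^{(l)}=\sigma^l$, the Leibniz rule gives $\partial\sigma^{(l)}=\sigma^{(l-1)}\xi$. So $\sigma^{(l)}\alpha\mapsto(-1)^l\alpha U^{-l}$ identifies the chains lying over $\overline{SP}^bS$ with $X^b$. ∎

## 5. Proof of Theorem B

Identify $H_k(B_i)$ with $\mathbb Z$ or $0$ by means of $u_k$. Note that
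$$c_i=2h_i+b_i=2h_{i-1}+(2g-2-b_i).\tag{6}$$
The classes $u_k$ define an $R$-linear section of $\lambda_*$, so
$$H_*(A_i)=\bigoplus_{k\ge2h_{i-1}}\mathbb Zu_k\ \oplus\ H_*(X_i).\tag{7}$$
For $i\in J$, let $\zeta:H_{c_i}(A_i)\to H_{c_i}(X_i)=Z_{b_i}$ be the resulting projection.

**Lemma 5.1.**

1. *If $k\ge w_i$, then $(\lambda_*,\rho_*)$ maps $H_k(A_i)$ isomorphically onto the diagonal of $H_k(B_{i-1})\oplus H_k(B_i)$.*
2. *If $i\in J$ and $k=c_i$, then $(\lambda_*,\rho_*,\zeta)$ maps $H_k(A_i)$ isomorphically onto $\{(y,y',z):y'-y=\tau(z)\}$. Moreover $\zeta\circ U=0$.*
3. *In all other cases $(\lambda_*,\rho_*)$ is an isomorphism onto $H_k(B_{i-1})\oplus H_k(B_i)$.*

*Proof.* If $b_i<0$, then $A_i=B_{i-1}$ and $w_i=2h_i\ge2h_{i-1}$, by (5) and (6). If $b_i\ge2g-1$, then $A_i=B_i$ and $w_i=2h_{i-1}\ge2h_i$. In both cases the claims follow from the bases $u_k$.

Let $i\in J$. By (6), $c_i\ge\max(2h_{i-1},2h_i)$, so $w_i=c_i+1$. Apply (4), (7) and Lemma 4.1.

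- For $k>c_i$ we have $H_k(X_i)=0$, which gives part 1.
- For $k<c_i$ the map $\rho_*:H_k(X_i)\to H_k(B_i)$ is an isomorphism, which gives part 3.
- For $k=c_i$ the map is $yu_k+z\mapsto(y,\,y+\tau(z),\,z)$, where $y=0$ if $k$ is odd.

Finally, $H_{c_i+2}(A_i)$ is zero or is generated by $u_{c_i+2}$. In the latter case $\zeta(Uu_{c_i+2})=\zeta(u_{c_i})=0$. ∎

**The kernel.** An element of $\ker(\lambda_*-\rho_*)$ is a finitely supported family $\alpha_i\in H_k(A_i)$ with $\rho_*\alpha_i=\lambda_*\alpha_{i+1}$. Call this common value $y(i)$, and put $z_i=\zeta(\alpha_i)$. By Lemma 5.1 this identifies the kernel with $\mathbb M$ as an $\mathcal R[U]$-module.

**The cokernel.** In even degree $k$, the cokernel has one generator for each $i$ with $2h_i\le k$. If $w_i\le k$, the image of $H_k(A_i)$ identifies generators $i-1$ and $i$. If $w_i>k$, it kills whichever of these are present. In case 2 of the lemma this uses the surjectivity of $\tau$.

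So the cokernel is $\mathbb Z$ if $w_i\le k$ for all $i$, and zero otherwise. Since $w_{i+d}=w_i+2m$, it vanishes for $m\ne0$, and then $H_*(\mathcal C)=\mathbb M$. For $m=0$ we obtain an exact sequence
$$0\to\mathcal T^+_{k_0-1}\to H_*(\mathcal C)\to\mathbb M\to0,\tag{8}$$
with trivial action of $H^1(Y)$ on the tower.

**The tower splits off.** We have $\mathbb M_k=0$ for $k\ge k_0$, so the two ends of (8) can overlap only in degree $k_0-1$. They do overlap for some manifolds, such as $\Sigma_2\times S^1$.

In that degree, $\mathbb M$ is the sum of the $Z_{b_i}$ with $i\in J$ and $c_i=k_0-1$. These $b_i$ are odd. For each such $i$, consider the subcomplex $\operatorname{Cone}(X_i\to B_i)$ of $\mathcal C$. By (4) and Lemma 4.1(3), its homology in degree $c_i$ maps onto $Z_{b_i}$ with an $R$-linear section.

Choose such sections for $1\le i\le d$, map them into $H_*(\mathcal C)$, and translate by $T$. This splits (8) over $\mathcal R$ in degree $k_0-1$. In lower degrees $H_*(\mathcal C)\to\mathbb M$ is an isomorphism, so the resulting splitting commutes with $U$.

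**The extension over $\mathbb W$.** The map $\mathbb M\to\mathbb W$ is onto, with kernel $\bigoplus_{i\in J}\Omega_{b_i}$. If every $b_i$ with $i\in J$ is odd, then $y\mapsto(y,0)$ is a section.

Suppose instead that $i\in J$ and $b_i$ is even, and put $k=c_i$. Form the graph whose vertices are the $j$ with $2h_j\le k$, with an edge from $j-1$ to $j$ when $w_j\le k$. The vertices $i-1$ and $i$ lie in different components. At least one of these components is finite, because $w_{i+d}>k$ or $w_{i-d}>k$.

The indicator function $y\in\mathbb W_k$ of that component has $y(i)\ne y(i-1)$. Every lift of $y$ therefore has $z_i\ne0$ in the torsion-free $R$-module $Z_{b_i}$. But $s_1-1$ kills $y$. So there is no $R$-linear section. ∎

## 6. Proof of Theorem C

The cancellation below is modelled on the computation for products in [OS2].

Put $L_i^+=U^{-h_i}P[U^{-1}]$. Both $\Theta$ and $\Theta^{-1}$ preserve $P[U^{-1}]$. Applying $U^{-h_i}\Theta^i$ to $P^\infty=L\oplus P[U^{-1}]$ therefore gives $P^\infty=L_i\oplus L_i^+$ as $R$-complexes. Also $TL_i^+=L_{i+d}^+$. It follows that
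$$A_i=X_i\oplus L^+_{i-1},\qquad \lambda:L^+_{i-1}\xrightarrow{\ \cong\ }B_{i-1}.\tag{9}$$
Let $\mathcal D\subset\mathcal C$ be the cone of $\bigoplus L_{i-1}^+\to\bigoplus B_i$. We obtain a short exact sequence of free $\mathcal R$-complexes
$$0\to\mathcal D\to\mathcal C\to\bigoplus_{i=1}^dX_i\otimes_R\mathcal R\to0.\tag{10}$$

In even degree $k$, the homologies of $\bigoplus L_{i}^+$ and of $\bigoplus B_i$ are both free abelian on symbols $v_i$ with $2h_i\le k$. In odd degrees they vanish. The induced map is $v_i\mapsto v_i-v_{i+1}$, where absent symbols are read as $0$. This map is injective, as one sees from the leftmost nonzero coefficient.

If $n<G-1$, then $m>0$. So $v_i$ is absent for all large $i$, and the map is also surjective. Thus $\mathcal D$ is acyclic, and it is contractible by Lemma 2.1.

If $n=G-1$, the $h_i$ are periodic. The cokernel is then the trivial module $\mathbb Z$ if all the $v_i$ are present, and zero otherwise. In this case $\mathcal D$ is a bounded-below $\mathbb Z$-graded complex of free $\mathcal R$-modules. The spectral sequence
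$$\operatorname{Tor}^{\mathcal R}(H_*(\mathcal D),M)\Rightarrow H_*(\mathcal D\otimes M)$$
and the hypothesis on $M$ show that $\mathcal D\otimes M$ is acyclic.

In either case, tensoring (10) with $M$ and applying (4) and Lemma 4.2 proves the first formula.

Now let $\pi:\Sigma\to S$ be the quotient map. Let $O_\ell$ be the orbit over the $\ell$-th branch point, which has $D/p_\ell$ elements. Every $\phi$-invariant effective divisor has a unique expression
$$\pi^*\Delta+\textstyle\sum\beta_\ell O_\ell,\qquad 0\le\beta_\ell<p_\ell,$$
with $\Delta$ an effective divisor on $S$. Its degree is $D(\deg\Delta+\sum\beta_\ell/p_\ell)$. Hence
$$\operatorname{Fix}(\operatorname{Sym}^n\phi)\cong\bigsqcup_{E:\ D\deg E=n}\operatorname{Sym}^{b(E)}S .$$
Grouping the $E$ into cosets of $\langle N\rangle$ gives the second formula. The remaining Spin$^c$ structures contribute nothing, by (F2) and Lemma 2.1.

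Finally, $X^b\otimes_R\mathbb Z$ is free abelian with zero differential, and its ranks have generating function $(1+t)^{2g}/(1-t)^2$. Substituting $t^D$ for $t$ and summing over the $\beta_\ell$ gives the rank formula. ∎

## 7. Proof of Theorem D

**The groups.** The differential of $P\otimes_R\mathbb Z=\Lambda$ is zero. So $\mathcal C\otimes_{\mathcal R}\mathbb Z$ is the cone of a map
$$\bigoplus_{i=1}^dA_i\otimes_R\mathbb Z\longrightarrow\bigoplus_{i=0}^{d-1}B_i\otimes_R\mathbb Z\tag{11}$$
between graded free abelian groups with zero differential and finite rank in each degree. Its homology in degree $k$ is the kernel of (11) in degree $k$, plus the cokernel in degree $k+1$.

Before tensoring, the cokernel of $\lambda-\rho$ is $P^\infty/\sum_iL_i$, on which $T$ acts by $\Theta^d$. By right exactness, the cokernel of (11) is $\Lambda[U^{\pm1}]$ modulo the images of $\Theta^d-1$ and of $L_0,\dots,L_{d-1}$.

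Setting $U=1$ identifies the degree $k$ part of $\Lambda[U^{\pm1}]$ with $\Lambda^{(k)}$. It identifies the image of $L_i$ with $e^{iF}\Lambda^{(k)}_{>k-2h_i}$. So the cokernel in degree $k$ is $\Gamma_k$.

The kernel is free. By (9), its rank in degree $k$ is
$$\operatorname{rank}\Gamma_k+\sum_{i=1}^d\operatorname{rank}(X_i\otimes_R\mathbb Z)_k .$$
Lemma 4.2 now gives the stated formula, once we know $\operatorname{rank}\Gamma_k$.

**The rank.** Put $\Gamma_k^\infty=\Lambda^{(k)}/(e^{dF}-1)\Lambda^{(k)}$. Over $\mathbb Q$, the operator $e^{dF}-1$ is $F$ times an invertible operator. So $\Gamma_k^\infty$ modulo torsion is the part of parity $k$ of the graded group
$$\Pi=(\Lambda/F\Lambda)/\text{torsion}.$$
The operator $e^F$ acts trivially on $\Pi$, and $\max h_i=0$. Therefore
$$\Gamma_k\big/\operatorname{im}(\operatorname{Tors}\Gamma_k^\infty)\cong\bigoplus_{a\le k,\ a\equiv k\ (2)}\Pi^a.\tag{12}$$
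By the Lefschetz decomposition, $F:\Lambda^{a+2}\to\Lambda^a$ is rationally surjective for $a<g$ and injective for $a\ge g$. Hence $\operatorname{rank}\Gamma_k=\gamma_k$.

**The torsion.** The right side of (12) is free, so $\operatorname{Tors}\Gamma_k$ is a quotient of $\operatorname{Tors}\Gamma_k^\infty$. For $k\ge2g$ we have $\Gamma_k=\Gamma_k^\infty$. The exponent we want is therefore that of the torsion of $\Lambda/(e^{dF}-1)\Lambda$.

We claim that this group is isomorphic to $\Lambda/dF\Lambda$. (For $d=1$ this is due to [FM].) The module $\Lambda$ is free of rank one over the exterior algebra generated by the contractions $e_j^*,f_j^*$. The substitution
$$e_j^*\mapsto e_j^*\prod_{j'<j}(1+dF_{j'}),\qquad f_j^*\mapsto f_j^*$$
sends the generators to odd elements, so it defines an algebra endomorphism. It is the identity modulo terms of higher degree, so it is an automorphism. It sends $dF$ to
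$$\sum_jdF_j\prod_{j'<j}(1+dF_{j'})=\prod_j(1+dF_j)-1=e^{dF}-1 .$$
This proves the claim.

It remains to diagonalise $F$, as in Lee and Packer's work on Heisenberg groups [LP]. Group the monomials of $\Lambda$ according to their unpaired factors $e_j$ or $f_j$. Within one group, a monomial is determined by the subset of the remaining $v$ indices $j$ for which it contains $e_j\wedge f_j$. So $F$ is a direct sum of zero maps and inclusion matrices of $(a-1)$-subsets in $a$-subsets of a $v$-set. Every pair $1\le a\le v\le g$ occurs.

Wilson's theorem [W] says that for $2a\le v+1$ this matrix has a diagonal form over $\mathbb Z$ with entries $a-j$, for $0\le j<a$. The entry $a-j$ has multiplicity $\binom vj-\binom v{j-1}>0$. Taking complements and transposing reduces the case $2a>v+1$ to this one.

Hence $dF$ has a diagonal form whose nonzero entries take exactly the values $d,2d,\dots,\lceil g/2\rceil d$. For $g=0$ there are no nonzero entries. This gives the stated exponent. ∎

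## 8. Examples

**The three-torus.** Take $g=d=1$ and $b_i=h_i=0$. Then $Z_0=R\xi$ and $\tau$ is the augmentation. So $\mathbb M$ is the augmentation ideal of $\mathcal R$, in degree $0$, and the tower starts in degree $1$. This agrees with [OS5].

**Products.** For the torsion structure on $\Sigma_2\times S^1$, Theorem D gives ranks $1,9,10,10,\dots$. For $\Sigma_3\times S^1$ it gives $1,6,30,34,35,35,\dots$. Both agree with [JM1, Theorem 1.1].

**Quotient of genus one.** Let $g=1$ and $m=0$. Let $d'$ be the greatest common divisor of the differences between integers at which $h$ is maximal. Since $e^{iF}\omega=\omega+i$,
$$\Gamma_k=\begin{cases}0,&k<0,\\ \mathbb Z/d',&k=0,\\ \mathbb Z^2,&k>0\text{ odd},\\ \mathbb Z\oplus\mathbb Z/d,&k>0\text{ even}.\end{cases}$$

**The third level.** Let $D\ge3$ and $G\ge4$. Then $\operatorname{Fix}(\operatorname{Sym}^2\phi)$ is finite. By Theorem C, $\underline{HF}^+(Y,[2])$ is free over $\mathcal R$ of rank
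$$\tfrac12\big(|\operatorname{Fix}\phi|^2+|\operatorname{Fix}\phi^2|\big).$$
This corrects [F, Theorem 9.3], whose formula counts each orbit of period two twice.
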